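\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\loss}{loss}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Round Complexity of Substitution-Permutation Networks\\ via Chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Substitution-permutation networks go back to Shannon and underlie block ciphers such as AES. A block of $n=bk$ bits is split into $k$ characters of $b$ bits. A round permutes each character by an S-box and then multiplies the block by a fixed matrix. Liu, Pelecanos, Tessaro, and Vaikuntanathan [CRYPTO'23] proved that with independent random S-boxes and an MDS matrix, $O(\min\{k,\log t\})$ rounds are $2^{-\Omega(n)}$-close to $t$-wise independent, for $t$ up to almost $2^{b/2}$. This leaves open how many rounds are really needed, and in particular whether a constant number is enough.

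Each output character of a round is a simple tabulation hash of the input. Houen and Thorup analyzed simple tabulation by writing its statistics as sums of chaoses and comparing their moments with Poisson moments. We prove a similar comparison for the collisions created by a round. When collisions are counted by linear rank, the comparison holds for all moments, with no loss depending on $k$.

In this paper, we show that the answer for worst-case MDS matrices is $\Theta(\log\log k)$ rounds. For every MDS matrix and every fixed $\eps>0$, $O(1+\log\log\min\{k,t\})$ rounds give error $2^{-n}$ for all $t\le 2^{(1-\eps)b}$. Conversely, over large fields there are MDS matrices that need $\Omega(\log\log k)$ rounds to reach error $2^{-\Omega(n)}$, already for some $t\le k$. These matrices are exceptional: for almost every invertible matrix, a constant number of rounds suffices.
\end{abstract}

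\tableofcontents

\section{Introduction}

A block cipher is meant to behave like a uniformly random permutation. We cannot prove this against all efficient attackers without separating P from NP. We can, however, hope to prove it against attackers that see only a limited number of inputs and outputs, whatever their running time. Such theorems are most informative when they concern the designs that are used in practice.

One of the most common designs is the substitution-permutation network (SPN). It alternates a nonlinear layer, which acts on each character separately, with a linear layer, which mixes the characters. The cost is proportional to the number of rounds, so the basic question is how many rounds are needed. A standard recommendation for the linear layer is an MDS matrix, which spreads the difference between any \emph{two} inputs as widely as possible. It is less clear what this guarantees for \emph{many} inputs.

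We determine the number of rounds that the MDS property guarantees, up to a constant factor. We first define the problem and explain its connection with tabulation hashing. Earlier work is discussed in Section~\ref{sec:context}.

\subsection{Almost $t$-wise Independent Permutations}

Let $F$ be a random permutation of a finite set. We write $\Delta_t(F)$ for the maximum, over distinct inputs $x^1,\ldots,x^t$, of the total variation distance between $(F(x^1),\ldots,F(x^t))$ and a uniformly random tuple of $t$ distinct elements. We say that $F$ is \emph{$\delta$-close to $t$-wise independent} if $\Delta_t(F)\le\delta$. For a permutation of $n$-bit blocks, the goal is $\delta=2^{-\Omega(n)}$.

\subsection{Substitution-Permutation Networks}

Let $q=2^b$, let $k\ge2$, and put $n=bk$. A \emph{state} is a vector in $\F_q^k$. Fix an invertible matrix $M\in\F_q^{k\times k}$. A \emph{round} is the map
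\[
 x\mapsto M\cdot(S_1(x_1),\ldots,S_k(x_k))^T ,
\]
where the \emph{S-boxes} $S_1,\ldots,S_k$ are independent uniformly random permutations of $\F_q$. We let $F_r$ be the composition of $r$ independent rounds, all with the same matrix. Round keys can be absorbed into the S-boxes, and the last multiplication by $M$ does not affect $\Delta_t(F_r)$. The matrix is \emph{MDS}, or has maximum branch number, if all its square submatrices are nonsingular.

This is the model of Liu, Pelecanos, Tessaro, and Vaikuntanathan~\cite{LPTV}. For MDS matrices they proved $\Delta_t(F_r)\le2^{-\Omega(n)}$ with
\begin{equation}\label{eq:old}
 r=O(\min\{k,\log t\}),\qquad\text{for $t$ up to almost }\sqrt q .
\end{equation}
To our knowledge, this is the best previous bound. It leaves two questions. Must the number of rounds grow at all? And can $t$ pass the birthday bound $\sqrt q$? There are only $(q!)^{kr}$ choices of S-boxes, so one cannot hope for more than $t=O(rq)$.

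\subsection{Relation between a Round, Simple Tabulation, and Chaoses}

Character $j$ of the output of a round is
\[
 h_j(x)=\sum_{i=1}^k M_{ji}S_i(x_i).
\]
Addition in $\F_q$ is XOR, so $h_j$ is a simple tabulation function with tables $a\mapsto M_{ji}S_i(a)$. A state $x$ receives fresh randomness in the next round at the positions where it collides with no other state of the input set $X$. We therefore want to control
\begin{equation}\label{eq:collisions}
 \sum_{j=1}^k\ \sum_{y\in X\setminus\{x\}}[h_j(y)=h_j(x)] ,
\end{equation}
where $[\cdot]$ denotes an indicator. Each inner sum is a hash-based sum with a query element, in the terminology of Houen and Thorup~\cite{HT}. They observed that such a sum is a sum of chaoses, that is, of multilinear polynomials in the indicators of the table entries. They bounded all its moments by those of a scaled Poisson variable.

This is the kind of bound we need. The mean of~\eqref{eq:collisions} is about $kt/q$, and a Poisson variable with this mean exceeds $k/2$ with probability $(t/q)^{\Omega(k)}$. But the theorems of~\cite{HT} do not apply. Our tables are permutations, and the $k$ functions $h_j$ share them. More seriously, the bounds of~\cite{HT} lose a factor exponential in the number of characters. Their lower bound explains why: on a product set, a few coincidences among table entries cause many collisions.

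We bound a different statistic. A collision is a linear equation in the table entries, and we count only linearly independent equations. This count is dominated in all moments by a Poisson variable. The remaining question is how many rounds it takes before many collisions must have large rank.

\subsection{Our Results}

All logarithms are in base two.

\subsubsection{MDS Matrices}

Our main upper bound holds for $t$ up to a constant fraction of $q$.

\begin{theorem}\label{thm:mds}
There are universal constants $c,\rho_0>0$ with the following property. Let $M$ be MDS, let $2\le t\le\rho_0q$, and let $s\ge1$ be an integer. If $r\ge s(\ceil{\log\log\min\{k,t\}}+4)$, then
\[
 \Delta_t(F_r)\le t\,(t/q)^{csk}.
\]
\end{theorem}

Taking $s=\ceil{2/(c\eps)}$ gives a form that is easy to compare with~\eqref{eq:old}.

\begin{corollary}\label{cor:mds}
Let $M$ be MDS, let $0<\eps<1$, and assume $q^{-\eps}\le\rho_0$. For $2\le t\le q^{1-\eps}$ we have $\Delta_t(F_r)\le2^{-n}$ after $r=O(\eps^{-1}(1+\log\log\min\{k,t\}))$ rounds.
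\end{corollary}

Thus the dependence on $t$ improves exponentially, the dependence on $k$ improves doubly exponentially, and the range of $t$ is almost squared. One might expect the double logarithm to be an artifact of the proof. It is not.

\begin{theorem}\label{thm:lower}
There is a universal constant $C$ such that for every $r\ge1$ there are integers $t\le k\le2^{2^{Cr}}$ with the following property. For all sufficiently large $b$, there is an MDS matrix $M\in\F_{2^b}^{k\times k}$ for which
\[
 \Delta_t(F_r)\ge2^{-n/2^r}.
\]
\end{theorem}

Here $r=\Omega(\log\log k)$, and the error is $2^{-o(n)}$ as $r$ grows. So for fixed $\eps$, Corollary~\ref{cor:mds} is optimal up to a constant factor among bounds that assume only the MDS property. In particular, no constant number of rounds works for all MDS matrices.

\subsubsection{Typical Matrices}

The matrices of Theorem~\ref{thm:lower} are very special. Most matrices do better, and they need not be MDS.

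\begin{theorem}\label{thm:typical}
There are universal constants $c,\rho_0>0$ such that all but a $q^{-ck}$ fraction of the invertible matrices $M\in\F_q^{k\times k}$ satisfy
\[
 \Delta_t(F_{4s})\le t\,(t/q)^{csk}
\]
for all $2\le t\le\rho_0q$ and all integers $s\ge1$.
\end{theorem}

The matrix is fixed and public, and the inputs may depend on it. For fixed $\eps$, large $q$, and $t\le q^{1-\eps}$, four rounds give error $2^{-\Omega(n)}$ as soon as $k\ge2/(c\eps)$.

\paragraph{Adding adaptive queries.}
With twice as many rounds, Theorem~\ref{thm:mds} also holds against attackers that query the network and its inverse adaptively. See Section~\ref{sec:adaptive}.

\paragraph{Scope.}
The results are asymptotic, and our constants are too weak to say anything about the parameters of AES. The lower bound uses fields that are very large compared with $k$. We do not give explicit matrices for Theorem~\ref{thm:typical}.

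\subsection{Technical Overview}

\paragraph{From private characters to uniformity.}
We study one input $x$ at a time, and we reveal everything that happens to the other inputs. Suppose that at some round, half the characters of $x$ are shared with no other state. After that round, any $k/8$ characters of $x$ are almost uniform. The next S-boxes act as noise, which suppresses the terms of high order in a chaos expansion. Hence $x$ is almost uniform two rounds later. No collisions among the other inputs have to be excluded, which is why we can pass the birthday bound.

\paragraph{Squaring.}
Call a set of states $m$-spread if each subset of at most $m$ states has a member with $k/2$ private characters. Inside such a subset, the rank of the collisions is at least half the number of output characters that they eliminate. Suppose that after the next round some $m^2$ states collide heavily. A random sample of $m$ of them retains $\Omega(k)$ collisions. These have rank $\Omega(k)$, which the moment bound makes very unlikely. Each round therefore squares $m$. Once $m$ reaches $k$, we can treat $x$ together with one colliding partner for each position.

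\paragraph{The lower bound.}
We index the inputs by $\F_2^d$ and arrange that each character depends on only $\ell$ linear functionals of the index. We build an MDS matrix as the sum of a sparse part and a part of low rank. The sparse part only increases $\ell$ to $32\ell$. The low-rank part vanishes on all the states with probability $q^{-o(k)}$. The structure can thus survive for $\Omega(\log d)$ rounds, while $k$ is exponential in a power of $d$. A tensor product lets one matrix serve all the rounds.

\subsection{Substitution-Permutation Networks in Context}\label{sec:context}

Baign\`eres and Vaudenay~\cite{BV} studied AES with random S-boxes. Miles and Viola~\cite{MV} proved security of SPNs with a secret random S-box, with an error that is a polynomial in the parameters divided by $q$. Liu, Tessaro, and Vaikuntanathan~\cite{LTV} proved pairwise independence for concrete S-boxes, and~\cite{LPTV} is the work closest to ours. Security beyond the birthday bound is known in the different model of public random S-boxes, see Cogliati et al.~\cite{CDK}. For a fixed number of rounds, their error bounds do not go below $q^{-O(1)}$, whereas our target is $q^{-\Omega(k)}$.

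We use several earlier ideas. Tracking the pattern of equal characters, called the layout, is due to~\cite{LPTV}. Counting independent collision equations appears in Thorup's analysis of double tabulation~\cite{Tho}. Spread sets are essentially the majority-uniqueness of Christiani, Pagh, and Thorup~\cite{CPT}, which builds on Siegel's peeling~\cite{Sie}. Revealing one input at a time is standard, see~\cite{MRS}, and Lemma~\ref{lem:two} is in the spirit of bounded independence plus noise~\cite{HLV}. Valiant~\cite{Val} showed that a matrix with no singular square submatrix can be the sum of a sparse and a low-rank matrix. The transitivity property in Section~\ref{sec:lower}, and its behavior under tensor products, were studied by Davidson, Marcoux, and Radjavi~\cite{DMR}. Apart from one composition theorem in Section~\ref{sec:adaptive}, we prove everything that we need from these works.

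\section{Preliminaries}

We write $[k]=\{1,\ldots,k\}$ and $\rho=t/q$. In Sections~\ref{sec:moments} and~\ref{sec:upper} we assume $t\ge2$ and $\rho\le\rho_0$, where $\rho_0$ is a sufficiently small universal constant. In particular $q\ge2/\rho_0$ is large.

\subsection{Probability Theory}

For a signed measure $\nu$ on a finite set, let $\norm\nu=\sum_x|\nu(x)|$. The total variation distance of two distributions is half the norm of their difference. We write $U$ for the uniform distribution on the set at hand. Measures are row vectors, and Markov kernels act on them from the right. By convexity, revealing more information cannot decrease the expected distance between a conditional distribution and a target determined by what was already revealed.

A permutation maps a uniform tuple of distinct states to another such tuple. Hence $\Delta_t(F_r)$ is non-increasing in $r$.

\subsection{States and Matrices}

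A \emph{position character} is a pair $(i,a)\in[k]\times\F_q$, and a state $x$ has the position characters $(i,x_i)$. For $x\in Y$, position $i$ is \emph{private} to $x$ in $Y$ if $x_i\ne y_i$ for all $y\in Y\setminus\{x\}$.

\begin{definition}[Spread sets]
A set $X$ of states is \emph{$m$-spread} if every nonempty $Y\subseteq X$ with $|Y|\le m$ has a member with at least $k/2$ private positions in $Y$.
\end{definition}

By repeatedly putting such a member last, we can order $Y$ so that each state has at least $k/2$ position characters that occur in no earlier state. We call these characters \emph{new}, and we call the order a \emph{peeling order}.

\begin{definition}[Diffusing matrices]
An invertible matrix $M$ is \emph{diffusing} if all its $\ceil{k/8}\times\ceil{k/4}$ and $\ceil{k/4}\times\ceil{k/8}$ submatrices have rank $\ceil{k/8}$.
\end{definition}

Every MDS matrix is diffusing.

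\section{Moment Inequalities}\label{sec:moments}

This section contains our two probabilistic estimates. The first bounds the collisions in one round. The second bounds the distance to uniform after two rounds.

\subsection{Moments of the Collision Rank}

Apply one round to a fixed set $X$ of at most $t$ states. Introduce a variable $z_{i,a}$ for each position character $(i,a)$ of $X$. For $j\in[k]$ and distinct $x,y\in X$, define the \emph{collision form}
\[
 \varphi_{j,x,y}=\sum_{i\in[k]}M_{ji}\,(z_{i,x_i}-z_{i,y_i}).
\]
We say that a form \emph{vanishes} if it is zero at the point $z_{i,a}=S_i(a)$. For $\varphi_{j,x,y}$ this means $h_j(x)=h_j(y)$. For a family $\mathcal E$ of forms, let $R(\mathcal E)$ be the dimension of the span of its vanishing members.

\begin{lemma}\label{lem:moments}
Let $\mathcal E$ be a fixed family of forms, and let $\lambda\ge2|\mathcal E|/q$. For every integer $p\ge1$,
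\[
 \E\binom{R(\mathcal E)}p\le\frac{\lambda^p}{p!}.
\]
Consequently, $\Pr[R(\mathcal E)\ge p]\le(e\lambda/p)^p$ for every real $p>0$.
\end{lemma}

For a Poisson variable with mean $\lambda$, the first inequality is an equality.

\begin{proof}
Consider $p$ linearly independent forms. Choose $p$ variables on which their coefficient matrix is nonsingular, and reveal the values of all other variables. At most one assignment to the chosen variables makes all the forms vanish. Each S-box contributes at most $t$ variables. So when we reveal the chosen variables one by one, each is uniform on at least $q-t\ge q/2$ values. The forms therefore all vanish with probability at most $(2/q)^p$.

At least $\binom{R(\mathcal E)}p$ of the $p$-subsets of $\mathcal E$ are independent and vanish. The expectation is thus at most $\binom{|\mathcal E|}p(2/q)^p\le\lambda^p/p!$. For the tail bound we may assume $e\lambda\le p$. With $p'=\ceil p$, the probability is at most $\lambda^{p'}/p'!\le(e\lambda/p')^{p'}\le(e\lambda/p)^p$.
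\end{proof}

We use two kinds of families. For $x\in X$, let $R_x$ be the rank of the vanishing forms $\varphi_{j,x,y}$ with $j\in[k]$ and $y\in X\setminus\{x\}$. For $Y\subseteq X$, let $R_Y$ be the rank of the vanishing forms whose two states are both in $Y$. The families have at most $kt$ and $k\binom{|Y|}2$ members up to sign, so
\begin{align}
 \Pr[R_x\ge k/8]&\le(16e\rho)^{k/8},\label{eq:Rx}\\
 \Pr[R_Y\ge p]&\le\left(\frac{ek|Y|^2}{qp}\right)^p.\label{eq:RY}
\end{align}

\subsection{A Chaos Expansion for Two Rounds}

\begin{lemma}\label{lem:two}
Let $M$ be diffusing. Consider two rounds, and condition on the values of each S-box at a set of at most $t$ points. Let $x$ be a state such that, in the first round, $S_i(x_i)$ is unrevealed for at least $k/2$ positions $i$. Then the conditional distribution $\nu$ of $F_2(x)$ satisfies
\[
 \norm{\nu-U}\le16^k(2\rho)^{k/8}.
\]
\end{lemma}

\begin{proof}
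Let $G$ be the set of unrevealed positions, and let $z=(S_i(x_i))_{i\in[k]}$. The coordinates of $z$ are independent, and those outside $G$ are fixed. For $i\in G$, the coordinate $z_i$ is uniform on a set of at least $q-t$ values. Its distribution is therefore $U+\zeta_i$, where $\zeta_i$ has total mass zero and $\norm{\zeta_i}\le2\rho$.

Let $\mu$ be the distribution of $Mz$, and let $\mu_T$ be its marginal on $T\subseteq[k]$. We claim that
\begin{equation}\label{eq:marginal}
 \norm{\mu_T-U}\le\delta:=2^k(2\rho)^{k/4}\qquad\text{if }|T|\le\ceil{k/8}.
\end{equation}
Expand the distribution of $z$ as a sum over $D\subseteq G$, with the factor $\zeta_i$ for $i\in D$ and the factor $U$ for $i\in G\setminus D$. Suppose that $|G\setminus D|\ge k/4$. The submatrix of $M$ on $T\times(G\setminus D)$ has full row rank. So the image of the term under $z\mapsto(Mz)_T$ is $U$ times the total mass of the term. That mass is one if $D=\emptyset$ and zero otherwise. Each remaining term has $|D|>k/4$, and hence norm at most $(2\rho)^{k/4}$. This proves~\eqref{eq:marginal}.

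In the second round, S-box $i$ acts by a doubly stochastic kernel $J+B_i$, where all entries of $J$ are $1/q$. Thus $UB_i=0$. Row $a$ of $B_i$ has norm at most $2w_i(a)$, where $w_i(a)=1$ if the value at $a$ is revealed and $w_i(a)=\rho$ otherwise. The mean of $w_i$ under $U$ is at most $2\rho$. Write $B_T=\bigotimes_{i\in T}B_i$ and expand $\bigotimes_i(J+B_i)$. The term $T=\emptyset$ gives $U$, and the last multiplication by $M$ preserves the distance to $U$. Hence
\[
 \norm{\nu-U}\le\sum_{T\ne\emptyset}\norm{\mu_TB_T}.
\]
If $1\le|T|\le\ceil{k/8}$, then $\norm{\mu_TB_T}=\norm{(\mu_T-U)B_T}\le2^k\delta$. For larger $T$, choose $T'\subseteq T$ of size $\ceil{k/8}$. Since $0\le w_i\le1$, we get from~\eqref{eq:marginal} that
\[
 \norm{\mu_TB_T}\le2^k\,\E_{a\sim\mu}\prod_{i\in T'}w_i(a_i)\le2^k\big((2\rho)^{k/8}+\delta\big).
\]
The sum over $T$ is at most $4^k(1+2^k)(2\rho)^{k/8}\le16^k(2\rho)^{k/8}$.
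\end{proof}

\section{Strong Independence for Substitution-Permutation Networks}\label{sec:upper}

We first reduce both upper bounds to a statement about private positions. We then prove that statement for typical matrices, which is the easier case, and for MDS matrices.

\subsection{From Private Positions to Independence}

We say that $h$ rounds \emph{isolate with error $\delta$} if the following holds for every set $X$ of at most $t$ states and every $x\in X$. With probability at least $1-\delta$, the state $F_h(x)$ has at least $k/2$ private positions in $F_h(X)$.

\begin{lemma}\label{lem:reduction}
If $M$ is diffusing and $h$ rounds isolate with error $\delta$, then for every integer $s\ge1$,
\[
 \Delta_t(F_{s(h+2)})\le t\phi^s,\qquad\text{where }\phi=2\delta+16^k(2\rho)^{k/8}.
\]
\end{lemma}

\begin{proof}
The \emph{history} of a set of inputs consists of their values before and after each S-box. Given a history, the S-boxes are independent, and each is uniform among the permutations that agree with it.

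First consider a block of $h+2$ rounds. Let $H$ be the history of a set $X$ of fewer than $t$ states, and let $K_H(x,\cdot)$ be the distribution of $F_{h+2}(x)$ given $H$. Then
\begin{equation}\label{eq:block}
 \E\norm{K_H(x,\cdot)-U}\le\phi\qquad\text{for every }x\notin X.
\end{equation}
Indeed, reveal in addition all S-boxes of the first $h$ rounds. Except with probability $\delta$, the state $F_h(x)$ has $k/2$ private positions in $F_h(X\cup\{x\})$, and Lemma~\ref{lem:two} applies to the last two rounds. Otherwise the norm is at most $2$.

Now take $s$ blocks and distinct inputs $x^1,\ldots,x^t$. Fix $m\le t$. Let $X_a$ be the set of states of $x^1,\ldots,x^{m-1}$ after $a$ blocks, and let $H_a$ be their history in block $a$. Let $\pi_a$ be the uniform distribution on the complement of $X_a$. A block is a permutation, so $\pi_{a-1}K_{H_a}=\pi_a$.

Let $\nu_0$ be the point mass at $x^m$ minus $\pi_0$, and let $\nu_a=\nu_{a-1}K_{H_a}$. Then $\nu_s+\pi_s$ is the distribution of the $m$th output given $H_1,\ldots,H_s$. The measure $\nu_{a-1}$ has total mass zero and is supported outside $X_{a-1}$, so
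\[
 \nu_a=\sum_{x\notin X_{a-1}}\nu_{a-1}(x)\,\big(K_{H_a}(x,\cdot)-U\big).
\]
The histories $H_1,\ldots,H_{a-1}$ determine $\nu_{a-1}$ and $X_{a-1}$, and they are independent of the S-boxes of block $a$. Hence~\eqref{eq:block} gives $\E\norm{\nu_a}\le\phi\E\norm{\nu_{a-1}}$, and $\E\norm{\nu_s}\le2\phi^s$.

Given only the first $m-1$ outputs, the $m$th output therefore has expected total variation distance at most $\phi^s$ from $\pi_s$. Consider the hybrid that keeps the first $m$ real outputs and samples the others uniformly without replacement. We have shown that consecutive hybrids have distance at most $\phi^s$. Summing over $m$ finishes the proof.
\end{proof}

In both theorems, the first round only serves to separate pairs.

\begin{lemma}\label{lem:pair}
Let $M$ be diffusing. If distinct states $x,y$ agree in more than $k/2$ positions after a round, then the vanishing forms $\varphi_{j,x,y}$ have rank at least $k/8$.
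\end{lemma}

\begin{proof}
Let $D$ be the set of input positions where $x$ and $y$ differ, and let $T$ be the set of output positions where they agree. The rank in question is that of the submatrix of $M$ on $T\times D$. This submatrix annihilates the nonzero vector $(S_i(x_i)-S_i(y_i))_{i\in D}$. Any set of at most $\ceil{k/8}$ of its columns is independent, because $|T|\ge\ceil{k/4}$. So it has more than $\ceil{k/8}$ columns, and its rank is at least $\ceil{k/8}$.
\end{proof}

\subsection{Typical Matrices}

\begin{definition}[Robust matrices]
A diffusing matrix is \emph{robust} if, whenever we select $\ceil{k/2}$ rows and replace at most $k/2$ entries of each by zero, the selected rows have rank at least $k/8$.
\end{definition}

\begin{lemma}\label{lem:robust}
All but a $q^{-k/10}$ fraction of the invertible matrices are robust.
\end{lemma}

\begin{proof}
Let the entries of $M$ be independent and uniform. For $a\le a'$, a uniform $a\times a'$ matrix has dependent rows with probability at most $\frac{q^a-1}{q-1}q^{-a'}\le2q^{a-a'-1}$. So the rank condition for diffusing matrices fails with probability at most $4^{k+1}q^{-k/8}$.

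Next fix the selected rows and the zeroed entries. If the rank is below $k/8$, then more than $3k/8$ rows lie in the span of the preceding rows, and each such span has dimension below $k/8$. Every row retains at least $k/2$ uniform entries, so it lies in a given space of that dimension with probability at most $q^{-3k/8}$. A union bound over the rows, the zeros, and the dependent rows gives failure probability at most $2^{3k^2}q^{-9k^2/64}$.

Finally, $M$ is invertible with probability at least $1/2$. The lemma follows since $q$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Let $M$ be robust. We show that two rounds isolate with error $2(16e\rho)^{k/8}$. Fix $x\in X$. By Lemma~\ref{lem:pair} and~\eqref{eq:Rx}, except with probability $(16e\rho)^{k/8}$, the first round makes $x$ differ from every other state in at least $k/2$ positions. Condition on such a first round, and keep the names $x$ and $X$ for the new states.

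Suppose that $x$ has fewer than $k/2$ private positions after the second round. Then there are $\ceil{k/2}$ positions $j$, each with a state $y^j$ for which $\varphi_{j,x,y^j}$ vanishes. The coefficient of $z_{i,x_i}$ in this form is $M_{ji}[x_i\ne y^j_i]$. By robustness, the forms have rank at least $k/8$. By~\eqref{eq:Rx}, this has probability at most $(16e\rho)^{k/8}$.

Lemma~\ref{lem:reduction} now applies with $h=2$, and $\phi\le\rho^{k/10}$ for small $\rho_0$. Together with Lemma~\ref{lem:robust}, this proves the theorem.
\end{proof}

\subsection{MDS Matrices}

For a general MDS matrix, we get the rank from the structure of the states.

\begin{lemma}\label{lem:triangular}
Let $M$ be MDS, and let $Y$ have a peeling order. Consider a family of forms $\varphi_{j,y,y'}$ with $y,y'\in Y$ and $y'$ before $y$, in which no pair $(j,y)$ occurs twice. Its rank is at least half its size.
\end{lemma}

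\begin{proof}
Group the forms by the later state $y$, and let $T_y$ be the set of indices $j$ in the group of $y$. The variables of the new characters of $y$ occur in no earlier group. On these variables, the coefficient matrix of the group is a submatrix of $M$ with $|T_y|$ rows and at least $k/2$ columns. Its rank is at least $\min\{|T_y|,k/2\}\ge|T_y|/2$. The whole system is block triangular, so its rank is at least the sum of these ranks.
\end{proof}

The next lemma is the squaring step. Put $k_0=2^{24}$, so that $1+\log k\le\sqrt k/96$ for all $k\ge k_0$.

\begin{lemma}\label{lem:square}
Let $M$ be MDS, let $k\ge k_0$, and let $2\le m\le m'\le\min\{m^2,k,t\}$ be integers. If $X$ is $m$-spread and $|X|\le t$, then $F_1(X)$ is $m'$-spread except with probability $k\rho^{k/96}$.
\end{lemma}

\begin{proof}
For $Y\subseteq X$ define $\loss(Y)=\sum_j(|Y|-|h_j(Y)|)$. In any order of $Y$, this is the number of pairs $(j,y)$ such that $y$ collides at output position $j$ with an earlier state. Lemma~\ref{lem:triangular} thus gives $R_Y\ge\loss(Y)/2$ whenever $|Y|\le m$.

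Suppose that $F_1(X)$ is not $m'$-spread. We claim that some $Y\subseteq X$, of a size $a$ with $2\le a\le m$, has
\begin{equation}\label{eq:witness}
 R_Y\ge p_a:=\tfrac1{24}\max\{k,\ a\sqrt k,\ ka^2/m'\}.
\end{equation}
There is a set $Y'\subseteq X$ of size $w$, with $2\le w\le m'$, in which every state collides with another state of $Y'$ at more than $k/2$ output positions. Let $n_j$ be the number of states of $Y'$ that have such a collision at position $j$. Then $\sum_jn_j>kw/2$.

If $w\le m$, take $Y=Y'$. Its loss is at least $\sum_jn_j/2$, so $R_Y\ge kw/8\ge p_w$.

If $w>m$, choose at each position $j$ at least $n_j/3$ disjoint colliding pairs. A uniformly random $m$-subset $Y$ of $Y'$ contains a given pair with probability at least $m^2/(2w^2)$. Its loss is at least the number of chosen pairs that it contains. Hence some $Y$ has
\[
 R_Y\ge\frac12\cdot\frac{kw}6\cdot\frac{m^2}{2w^2}\ge\frac{km^2}{24m'}=p_m .
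\]
The equality uses $m'\le m^2$ and $m'\le\sqrt{m^2k}=m\sqrt k$. This proves the claim.

It remains to bound the probability of~\eqref{eq:witness}. Put $\sigma=m'/q\le\rho$. By~\eqref{eq:RY}, a fixed set of size $a$ satisfies~\eqref{eq:witness} with probability at most $(24e\sigma)^{p_a}\le\sigma^{p_a/2}$. Moreover,
\[
 t\le q\le k/\sigma\le\sigma^{-1-\log k}\le\sigma^{-\sqrt k/96}.
\]
So there are at most $t^a\le\sigma^{-p_a/4}$ sets of size $a$. Each of the at most $k$ sizes contributes at most $\sigma^{p_a/4}\le\rho^{k/96}$.
\end{proof}

We can now prove the main upper bound.

\begin{proof}[Proof of Theorem~\ref{thm:mds}]
Suppose first that $k<k_0$. All entries of $M$ are nonzero, so no collision form is the zero form. By Lemma~\ref{lem:moments} with $p=1$, one round isolates with error $2k\rho$. Lemma~\ref{lem:reduction} applies with $h=1$ and $\phi\le\rho^{1/10}\le\rho^{k/(10k_0)}$.

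Now let $k\ge k_0$. Put $\kappa=\min\{k,t\}$ and $L=\ceil{\log\log\kappa}$. We show that $L+2$ rounds isolate with error $\rho^{k/100}$. Fix $X$ and $x\in X$.

By Lemma~\ref{lem:pair} and~\eqref{eq:RY}, the first round makes the set $2$-spread except with probability
\[
 t^2(32e/q)^{k/8}\le q^{2-k/16}\le\rho^{k/32}.
\]
Applying Lemma~\ref{lem:square} $L$ times, with $m'=\min\{m^2,\kappa\}$, makes the set $\kappa$-spread. These steps fail with probability at most $Lk\rho^{k/96}$.

Condition on a successful outcome of these $L+1$ rounds, and keep the names $x$ and $X$ for the current states. Suppose that $x$ has fewer than $k/2$ private positions after one more round. Choose $\ceil{k/2}$ positions $j$, each with a state $y^j$ for which $\varphi_{j,x,y^j}$ vanishes. The states $x$ and $y^j$ form a set of size at most $\min\{\ceil{k/2}+1,t\}\le\kappa$, so they have a peeling order. Change signs so that each form lists its later state first. The indices $j$ are distinct, so Lemma~\ref{lem:triangular} gives $R_x\ge k/4$. By~\eqref{eq:Rx}, this has probability at most $(16e\rho)^{k/8}$.

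The total error is at most $(Lk+2)\rho^{k/96}\le2^k\rho^{k/96}\le\rho^{k/100}$. Lemma~\ref{lem:reduction} applies with $h=L+2$ and $\phi\le\rho^{k/200}$. In both cases, further rounds cannot increase $\Delta_t$, so the theorem holds with $c=1/(10k_0)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. We construct the matrix over a field of rational functions in characteristic two, and at the end we substitute values from $\F_q$.

Fix $r\ge1$, and set
\[
 \ell_a=32^ar\quad(0\le a\le r),\qquad d=\ell_r+1,\qquad Q=\F_2^d,\qquad t=|Q|.
\]
The inputs will be indexed by $Q$. Let $\mathcal G_a$ be the set of $\ell_a$-dimensional spaces of linear functionals on $Q$. A space $A$ \emph{separates} $\omega,\omega'\in Q$ if some functional in $A$ takes different values on them. A function on $Q$ is \emph{$A$-measurable} if it is equal on any two points that $A$ does not separate.

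Let $N=2^d\prod_a|\mathcal G_a|$. For $0\le a\le r$, take a set $P_a$ of size $N$. Give each element a \emph{type} in $\mathcal G_a$, using all types equally often. The positions of the network are the elements of
\[
 P=P_0\times\cdots\times P_r ,
\]
so $k=N^{r+1}$. Since $|\mathcal G_a|\le2^{d^2}$, we have $t\le k\le2^{2^{O(r)}}$.

\subsection{Transitive Families}

A family of matrices of the same shape is \emph{transitive} if for all nonzero vectors $\alpha,\beta$, some member $G$ has $\alpha^TG\beta\ne0$.

\begin{lemma}\label{lem:transitive}
Consider finite families of rank-one matrices over a field.
\begin{enumerate}
\item If $\mathcal A$ and $\mathcal B$ are transitive, then so is $\{G\otimes G':G\in\mathcal A,\ G'\in\mathcal B\}$.
\item If $\mathcal A$ is transitive and the $\xi_G$ are new indeterminates, then every square submatrix of $\sum_{G\in\mathcal A}\xi_GG$ is nonsingular.
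\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, view $\alpha$ and $\beta$ as matrices whose columns are indexed by the second tensor factor. Take a nonzero row of each. Transitivity of $\mathcal B$, applied to these rows, gives $G'=uv^T$ with $\alpha u\ne0$ and $\beta v\ne0$. Choose $G\in\mathcal A$ with $(\alpha u)^TG(\beta v)\ne0$. This number is the value of $G\otimes G'$ on the pair $\alpha,\beta$.

For the second part, fix the rows and columns of the submatrix. Choose a linear combination of $\mathcal A$ for which this submatrix has maximum rank. Suppose it is singular, with nonzero left and right kernel vectors $\alpha,\beta$, which we extend by zeros. Some $uv^T\in\mathcal A$ has $\alpha^Tu\ne0$ and $v^T\beta\ne0$. The restriction of $u$ lies outside the column space of the submatrix, and that of $v$ lies outside its row space. Adding $uv^T$ therefore increases the rank, a contradiction. So the determinant is a nonzero polynomial in the $\xi_G$.
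\end{proof}

We build one transitive family for each round. Fix $1\le a\le r$, and write
\[
 \ell=\ell_{a-1},\qquad\theta=2^{-30\ell},\qquad\eta=4\sqrt\theta=2^{2-15\ell}.
\]
The rows are indexed by $P_a$ and the columns by $P_{a-1}$. We also take a set of $\eta N$ \emph{gates}, with types in $\mathcal G_a$, again using all types equally often. Our choice of $N$ makes this possible. A row or gate is \emph{above} a column if its type contains the type of the column.

\begin{lemma}\label{lem:expansion}
Let $I$ be a set of $\mu N>0$ columns. Let $\nu$ be the fraction of rows that are above some column of $I$, which is also the fraction of such gates. If $\mu\le\eta/2$, then $\nu\ge\mu/\eta$. If $\mu>\eta/2$, then $\nu>1-\eta/2$.
\end{lemma}

\begin{proof}
Let $\mathcal I\subseteq\mathcal G_{a-1}$ be the set of types in $I$. Its density is some $\mu'\ge\mu$. Choose $A'\in\mathcal G_a$ uniformly, and choose independent uniform $\ell$-dimensional subspaces $A_1,A_2$ of $A'$.

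Given $A_1$, we have $A_1\cap A_2\ne\{0\}$ with probability at most $(2^\ell-1)^2/(2^{32\ell}-1)\le\theta$. Conditioned on a trivial intersection, $A_2$ is by symmetry uniform among the members of $\mathcal G_{a-1}$ that meet $A_1$ trivially. By the same estimate, these make up at least a $1-\theta$ fraction of $\mathcal G_{a-1}$. Hence
\[
 \Pr[A_1,A_2\in\mathcal I]\le\mu'\Big(\theta+\frac{\mu'}{1-\theta}\Big)\le\mu'(\mu'+3\theta).
\]
The function $f(A')=\Pr[A_1\in\mathcal I\mid A']$ has mean $\mu'$, and its support has density $\nu$. The last display bounds $\E f^2$. By Cauchy--Schwarz,
\[
 \nu\ge\frac{\mu'}{\mu'+3\theta}\ge\frac{\mu}{\mu+\eta^2/4}.
\]
Both claims follow.
\end{proof}

For each gate $g$, define two vectors. The vector $u_g$ is indexed by the rows, and every entry is a new indeterminate. The vector $v_g$ is indexed by the columns. It has a new indeterminate in each column that $g$ is above, and zeros elsewhere. With $e_i$ denoting unit vectors, let $\mathcal A_a$ consist of the matrices
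\begin{enumerate}
\item[(i)] $e_je_i^T$, for every row $j$ above a column $i$;
\item[(ii)] $e_jv_g^T$, for every row $j$ and every gate $g$;
\item[(iii)] $u_ge_i^T$, for every gate $g$ above a column $i$.
\end{enumerate}
We view all the families over the field generated over $\F_2$ by their indeterminates.

\begin{lemma}\label{lem:family}
The family $\mathcal A_a$ is transitive.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\ne0$. Suppose first that $|\supp\beta|\le\eta N/2$. By Lemma~\ref{lem:expansion}, every $I\subseteq\supp\beta$ has at least $|I|$ gates above it. Hall's theorem matches the columns of $\supp\beta$ to distinct gates above them. The restrictions of the $v_g$ to $\supp\beta$ therefore have rank $|\supp\beta|$. So some $v_g^T\beta$ is nonzero, and a matrix of kind~(ii) works.

Otherwise, more than a $1-\eta/2$ fraction of the rows and of the gates are above a column of $\supp\beta$. If $|\supp\alpha|\ge\eta N/2$, then one of these rows is in $\supp\alpha$, and a matrix of kind~(i) works. If not, the number of these gates exceeds $|\supp\alpha|$. Their vectors $u_g$ have rank $|\supp\alpha|$ on $\supp\alpha$. So one of them has $\alpha^Tu_g\ne0$, and a matrix of kind~(iii) works.
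\end{proof}

Let $\mathcal A_0$ be the transitive family of all $e_je_i^T$ with $j\in P_0$ and $i\in P_r$. Take a new indeterminate $\xi_G$ for each $G=(G^0,\ldots,G^r)\in\mathcal A_0\times\cdots\times\mathcal A_r$. For $i,j\in P$, define
\begin{equation}\label{eq:matrix}
 M_{ji}=\sum_G\xi_G\,G^0_{j_0,i_r}\prod_{a=1}^rG^a_{j_a,i_{a-1}} .
\end{equation}
Let $\K$ be the field generated over $\F_2$ by all our indeterminates. By Lemmas~\ref{lem:transitive} and~\ref{lem:family}, $M$ is MDS over $\K$.

\subsection{A Likely Sequence of Layouts}

A tuple of $t$ states is a map $z\colon Q\to\K^P$, and $z_i$ denotes its coordinate at position $i$. Let $V_a$ be the space of tuples in which each $z_i$ is measurable with respect to the type of $i_a$. An \emph{$a$-triple} is a triple $(i,\omega,\omega')$ such that the type of $i_a$ separates $\omega$ and $\omega'$. A tuple \emph{has layout $a$} if it lies in $V_a$ and $z_i(\omega)\ne z_i(\omega')$ for all $a$-triples. For $1\le a\le r$, put
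\[
 Z_a=\{z\in V_{a-1}:Mz\in V_a\}.
\]

\begin{lemma}\label{lem:codim}
The codimension of $Z_a$ in $V_{a-1}$ is at most $8k\,2^{-8\ell_{a-1}}$.
\end{lemma}

\begin{proof}
We use $\ell$ and $\eta$ as above. For $A'\in\mathcal G_a$, fix a basis of $A'$. Let $W_{A'}$ be the $\K$-span of the products of at most $\ell$ basis functionals, viewed as functions $Q\to\F_2\subseteq\K$. Then
\[
 \dim W_{A'}\le\sum_{m\le\ell}\binom{32\ell}m\le(32e)^\ell\le2^{7\ell}.
\]
If $A\subseteq A'$ has dimension $\ell$, then every $A$-measurable function is a multilinear polynomial in a basis of $A$. Since $\K$ has characteristic two, each functional in $A$ is also a $\K$-linear combination of the basis of $A'$. So all $A$-measurable functions lie in $W_{A'}$. For a gate $g$, we write $W_g$ for the space belonging to its type.

Let $z\in V_{a-1}$, and split~\eqref{eq:matrix} according to the kind of $G^a$.

The terms of kind~(i) contribute to $(Mz)_j$ a combination of functions $z_i$ with $j_a$ above $i_{a-1}$. This contribution is always measurable with respect to the type of $j_a$.

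The terms of kind~(ii) contribute zero provided that
\[
 \sum_{i_{a-1}\in P_{a-1}}(v_g)_{i_{a-1}}\,z_i=0
\]
for every gate $g$ and every value of the other $r$ coordinates of $i$. These are $\eta N\cdot N^r=\eta k$ conditions, and each sum lies in $W_g$.

The terms of kind~(iii) with a given gate $g$ contribute $(u_g)_{j_a}f$ to $(Mz)_j$. Here $f$ is a combination of functions $z_i$ with $g$ above $i_{a-1}$. Its coefficients depend only on $g$ and on the other $r$ coordinates of $j$. There are $\eta k$ such functions $f$, and each lies in $W_g$.

Thus $z\in Z_a$ as soon as $2\eta k$ functions are zero. Each depends linearly on $z$ and lies in a fixed space of dimension at most $2^{7\ell}$. The codimension is at most $2\eta k\,2^{7\ell}=8k\,2^{-8\ell}$.
\end{proof}

The S-boxes are permutations, so we must check that membership in $Z_a$ forces no additional equalities. This follows from symmetry.

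\begin{lemma}\label{lem:nondegenerate}
For every $(a-1)$-triple $(i,\omega,\omega')$, the functional $z\mapsto z_i(\omega)-z_i(\omega')$ is not identically zero on $Z_a$. The same holds for $z\mapsto(Mz)_j(\omega)-(Mz)_j(\omega')$, for every $a$-triple $(j,\omega,\omega')$.
\end{lemma}

\begin{proof}
An affine bijection of $Q$ with linear part $\Lambda$ acts on types by $A\mapsto A\circ\Lambda^{-1}$. This action preserves containment and respects separation. For each $a'\in\{1,\ldots,r\}$, choose an affine bijection $\psi_{a'}$. Also choose permutations of the rows, the columns, and the gates of $\mathcal A_{a'}$ that act on types as $\psi_{a'}$ does. For $\mathcal A_0$, choose arbitrary row and column permutations.

Together, these choices give a permutation $\pi$ of the rows of $M$ and a permutation $\pi'$ of its columns. They also permute the indeterminates, which defines an automorphism $\tau$ of $\K$. By~\eqref{eq:matrix}, we have $\tau(M_{ji})=M_{\pi(j),\pi'(i)}$.

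Define a bijection $z\mapsto z'$ by $z'_{\pi'(i)}(\psi_a(\omega))=\tau(z_i(\omega))$. It preserves $V_{a-1}$, and
\[
 (Mz')_{\pi(j)}(\psi_a(\omega))=\tau\big((Mz)_j(\omega)\big).
\]
So it also preserves $Z_a$.

The affine group is transitive on triples consisting of a type of a given dimension and two points that it separates. Elements of equal type can be permuted freely, and the choices for different $a'$ are independent. Our symmetries therefore map any $(a-1)$-triple on the input side to any other, and likewise for the $a$-triples on the output side.

Hence, if one of the functionals were zero on $Z_a$, then all those on the same side would be. Then $z$ or $Mz$ would be constant on $Q$ for every $z\in Z_a$. As $M$ is invertible, either case gives $\dim Z_a\le k$. But $\dim V_{a-1}\ge2k$, and the codimension in Lemma~\ref{lem:codim} is less than $k$. This is a contradiction.
\end{proof}

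\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The spaces $V_a$ are defined over $\F_2$, and $Z_a$ is the kernel of a matrix whose entries are polynomials in our indeterminates. Lemma~\ref{lem:codim} bounds the rank of this matrix. Lemma~\ref{lem:nondegenerate} says that appending certain rows, one at a time, increases the rank. For each of these finitely many matrices, take a nonzero minor of maximum size. Multiply these minors and all minors of $M$.

The product is a nonzero polynomial over $\F_2$. For all large $q=2^b$, it is nonzero at some point with coordinates in $\F_q$. Substitution cannot increase a rank, so substituting this point preserves all the ranks in question. We obtain an MDS matrix over $\F_q$ for which Lemmas~\ref{lem:codim} and~\ref{lem:nondegenerate} still hold.

Choose a tuple of inputs with layout $0$. The inputs are distinct, since any two points of $Q$ are separated by some type in $\mathcal G_0$. Suppose that the tuple entering round $a$ has layout $a-1$. After the S-boxes, it is a uniformly random tuple $z$ with layout $a-1$. By Lemma~\ref{lem:nondegenerate}, every $z\in Z_a$ outside a union of at most $kt^2$ hyperplanes of $Z_a$ has layout $a-1$ and is mapped by $M$ to a tuple with layout $a$. If $q\ge2kt^2$, round $a$ therefore produces layout $a$ with probability at least
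\[
 \frac{|Z_a|}{2|V_{a-1}|}\ge\tfrac12\,q^{-8k2^{-8\ell_{a-1}}}.
\]
The rounds are independent and $\ell_0=r$. So the final outputs have layout $r$ with probability at least $2^{-r}q^{-16k2^{-8r}}$.

Since $d>\ell_r$, layout $r$ prescribes a collision at each of the $k$ positions. Independent uniform states have this layout with probability at most $q^{-k}$, and they are distinct with probability at least $1/2$. We conclude that
\[
 \Delta_t(F_r)\ge2^{-r}q^{-16k2^{-8r}}-2q^{-k}.
\]
As $16\cdot2^{-8r}<2^{-r}$, this is at least $q^{-k/2^r}=2^{-n/2^r}$ for all large $q$.
\end{proof}

\section{Adding Adaptive Queries}\label{sec:adaptive}

So far the inputs were fixed in advance. We remove this restriction with the following theorem of Maurer, Pietrzak, and Renner~\cite{MPR}. If $F$ and $G$ are independent random permutations, then an attacker with $t$ adaptive queries to $G^{-1}\circ F$ and its inverse distinguishes it from a uniform permutation with advantage at most $\Delta_t(F)+\Delta_t(G)$.

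\begin{corollary}
Under the assumptions of Theorem~\ref{thm:mds}, every attacker that makes $t$ adaptive queries to $F_{2r}$ and its inverse has advantage at most $2t(t/q)^{csk}$.
\end{corollary}

\begin{proof}
Let $F$ be the first $r$ rounds, and let $G$ be the inverse of the last $r$ rounds. Up to fixed bijections at its two ends, $G$ is an $r$-round network with matrix $M^{-1}$. The inverse of an MDS matrix is MDS, by Jacobi's formula for the minors of an inverse. So Theorem~\ref{thm:mds} applies to both $F$ and $G$.
\end{proof}

\end{document}
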